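\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}

\title{Creating convexity under log-concave measures\\ with $(\log n)^{2/3}$ summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

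\begin{document}
\maketitle

\begin{abstract}
We prove that, for every log-concave probability measure on $\R^n$, the Minkowski average of $q=O((\log n)^{2/3})$ copies of a set of measure at least $1-1/(16q)$ contains a convex body of measure at least $C^{-n}$. No symmetry, smoothness or product structure is assumed. This gives the log-concave case of Song's convexity problem with $O((\log n)^{2/3})$ points; whether a universal number suffices remains open. We first show that a vector dominated in convex order by $k$ times a strongly log-concave vector is a sum of $k$ copies of that vector, up to a remainder whose size does not depend on $k$. We then construct a chain of almost Gaussian measures, each nearly carried by the given set. Passing the remainder down this chain yields the exponent $2/3$.
\end{abstract}

\tableofcontents

\section{Introduction}

The convexity problem was posed by Talagrand \cite{Tal95}. It asks whether the Minkowski sum of a universal number of copies of a set of large Gaussian measure contains a convex set of Gaussian measure $1/2$. Song \cite{Song} reformulated it as a question about sums of dependent Gaussian vectors. Hua, Song and Tudose \cite{HST} solved it by proving that a vector dominated in convex order by a standard Gaussian vector is a sum of three standard Gaussian vectors. Constructive versions and better constants are given in \cite{Mazhar,Ercan}. With convex combinations in place of sums, the statement is false \cite{Johnston}.

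To isolate the role of the Gaussian measure, Song \cite[Problem 0.8]{Song} proposed a version for weighted manifolds with nonnegative Bakry--\'Emery Ricci curvature. Its Euclidean case is the following question. Is there a universal integer $q$ such that, for every log-concave probability measure $\mu$ on $\R^n$ and every closed set $A$ with $\mu(A)\ge 1-1/q$, some convex set $K$ satisfies
\begin{equation}\label{eq:song}
\mu(K)\ge q^{-n},\qquad K\subset\bigcup_{x_1,\dots,x_q\in A}\conv\{x_1,\dots,x_q\}\,?
\end{equation}
Carath\'eodory's theorem gives \eqref{eq:song} with $q=n+1$. We know of no better published bound for general log-concave measures.

The main obstacle is the boundary of the support. A compactly supported law dominates no nondegenerate Gaussian law in convex order. Approximate comparisons are available: Brazitikos \cite{Brazitikos}, extending work of Eldan--Lehec and of Bizeul--Klartag, compares normalized sums of $m$ independent isotropic log-concave vectors with Gaussian vectors. The loss is of order $\sqrt{1+(\log n)/m}$, so it becomes bounded when $m$ reaches $\log n$. The same threshold is visible on the cube. Given $o(\log n)$ independent uniform points, there is typically a facet to which all of them are close.

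The purpose of this paper is to go below this threshold by a power. We prove \eqref{eq:song} with $q=O((\log n)^{2/3})$ for every log-concave measure (Theorem~\ref{thm:main}). Equal weights suffice in the convex combinations, and $K$ has measure at least $C^{-n}$ with $C$ universal. We do not obtain a bound on $q$ that is independent of the dimension.

The first ingredient is a martingale coupling with log-concave conditional laws. Such couplings come from the exponential form of entropic martingale transport; see \cite{NW} for the real line, \cite{HST} for finitely supported initial laws and \cite{KRW} for compactly supported laws in strict convex order. As in \cite{Song,HST}, each centered conditional law is half the difference of two Gaussian vectors. We arrange $k$ such differences along a stationary Markov chain, so that they telescope (Theorem~\ref{thm:telescoping}). This use of a Gaussian stationary chain is borrowed from the discrepancy walk of Liu, Sah and Sawhney \cite{LSS}.

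We then localize the uniform measure on a convex body by Gaussian observations, in the manner of Eldan \cite{Eldan}. An entropy decrement, started from Pisier's covering estimates \cite{Pisier}, makes the covariance almost Gaussian in every direction. At the $j$-th scale the relative defect is of order $2^{-j}$. A martingale embedding of the kind used in \cite{EMZ} shows that about $(\log n)/j$ copies of the localized measure reproduce a Gaussian vector with negligible error. By telescoping, the square root of this number suffices to pass a remainder from one scale to the next. Stopping at scale $T$ costs about $\sqrt{T\log n}+(\log n)/T$ summands, and we take $T$ of order $(\log n)^{1/3}$.

The rest of the paper has the following structure. Section~\ref{sec:main} fixes the notation and states the results. Section~\ref{sec:telescoping} proves the telescoping representation, and Section~\ref{sec:gaussian} the Gaussian approximation. Section~\ref{sec:localization} constructs the localized measures. Section~\ref{sec:convexity} combines these results. Two auxiliary lemmas are proved in the appendix.

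\section{Main results}\label{sec:main}

In this section we state the convexity theorem, its version for convex bodies, and the representation on which both rest. We also record the external estimates that we use.

We write $A_{(q)}=A+\dots+A$ for the $q$-fold Minkowski sum, $B_2^n$ for the closed Euclidean unit ball, and $\preceq$ for the order on symmetric matrices. A convex body is a compact convex set with nonempty interior. Differential entropy is denoted by $h$, and $\|X\|_2=(\E|X|^2)^{1/2}$. The letters $C,C_0,C_1,\dots$ denote universal constants, and $C$ may change from line to line.

For integrable random vectors, $X\cx Y$ means that $\E u(X)\le\E u(Y)$ for every convex $u:\R^n\to\R$. By \cite{Strassen}, this holds exactly when there is a coupling with $\E[Y\mid X]=X$. The letters $G,G',G_0,\dots$ denote standard Gaussian vectors in $\R^n$. A \emph{copy} of a random vector is a vector with the same law. No independence is implied unless it is stated. We enlarge the probability space whenever we attach a coupling to a vector that has already been constructed.

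\begin{definition}[Strong log-concavity]
Let $Q$ be positive definite. A random vector, or its law, is \emph{$Q$-strongly log-concave} if it has a density $\exp(-\frac12\langle Qy,y\rangle-V(y))$ with $V:\R^n\to\R\cup\{+\infty\}$ convex.
\end{definition}

\begin{theorem}[Convexity under log-concave measures]\label{thm:main}
For every $n\ge1$ there is a positive integer $q\le C(\log 2n)^{2/3}$ with the following property. Let $\mu$ be a probability measure on $\R^n$ with a log-concave density, and let $A$ be a Borel set with $\mu(A)\ge1-1/(16q)$. Then there is a convex body $K$ such that
\[
K\subset \frac1q A_{(q)},\qquad \mu(K)\ge C^{-n}.
\]
\end{theorem}

\begin{remark}[Song's formulation]
Replacing $q$ by $\max\{16q,\lceil C\rceil\}$ gives \eqref{eq:song}, under Song's hypothesis on $A$, with $O((\log 2n)^{2/3})$ points.
\end{remark}

We deduce Theorem~\ref{thm:main} from the case of uniform measures.

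\begin{theorem}[Dense subsets of convex bodies]\label{thm:bodies}
With the same integer $q$, let $P\subset\R^n$ be a convex body and let $A\subset P$ be a Borel set with $\vol(A)\ge(1-\frac1{4q})\vol(P)$. Then $\frac1qA_{(q)}$ contains a convex body of volume at least $C^{-n}\vol(P)$.
\end{theorem}

The next result is used once at each scale. For $k=1$ and Gaussian $N$, it is the representation obtained in \cite{HST}. What matters here is that the remainder does not grow with $k$.

\begin{theorem}[Telescoping representation]\label{thm:telescoping}
Let $N$ be centered and $Q$-strongly log-concave, let $k\ge1$ be an integer, and let $X\cx kN$. Then there are copies $N_1,\dots,N_k$ of $N$ and standard Gaussian vectors $G,G'$ such that
\[
X=N_1+\dots+N_k+\tfrac12Q^{-1/2}(G+G').
\]
\end{theorem}

We use the following known results.
\begin{enumerate}
\item[(E1)] \textbf{Contraction theorem} \cite{Caffarelli}. If $N$ is $I$-strongly log-concave, there is a $1$-Lipschitz gradient $\Phi$ of a convex function such that $\Phi(G)$ is a copy of $N$.
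\item[(E2)] \textbf{Matrix Chernoff bound} \cite[Theorem 1.1]{Tropp}. Let $D_i$ be independent symmetric $n\times n$ random matrices with $0\preceq D_i\preceq I$ and $\sum_i\E D_i\preceq aI$. For $u\ge a>0$,
\[
\Prob\Bigl(\lambda_{\max}\Bigl(\sum_iD_i\Bigr)\ge u\Bigr)\le n(ea/u)^u.
\]
\item[(E3)] \textbf{Regular ellipsoids} \cite[Chapter 7]{Pisier}. Let $\mathsf N(F,F')$ be the least number of translates of $F'$ that cover $F$. There is a universal $C_0\ge1$ such that every origin-symmetric convex body $B\subset\R^n$ admits a centered ellipsoid $\mathcal E$ with
\[
\max\{\mathsf N(B,t\mathcal E),\mathsf N(\mathcal E,tB)\}\le e^{C_0n/t}\qquad\text{for all }t\ge1.
\]
\item[(E4)] \textbf{Entropy and maximal density} \cite{BM}. Every log-concave probability density $f$ on $\R^n$ satisfies $h(f)+\log\|f\|_\infty\le n$.
\end{enumerate}

\section{Martingale couplings and telescoping}\label{sec:telescoping}

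In this section we prove Theorem~\ref{thm:telescoping}. The two preparatory lemmas are essentially known, and we include their short proofs. The first is \cite[Lemma 2.4]{Song}, supplemented by a covariance inequality.

\begin{lemma}[Brownian representation]\label{lem:brownian}
Let $N$ be centered and $I$-strongly log-concave, let $\Phi$ be as in \textup{(E1)}, and let $W$ be a standard Brownian motion in $\R^n$. There is a continuous symmetric matrix field $\Gamma$ on $[0,1)\times\R^n$, with $0\preceq\Gamma\preceq I$, such that
\begin{equation}\label{eq:brownian}
\Phi(W_1)=\int_0^1\Gamma(t,W_t)\dd W_t,\qquad
\Cov(N)\preceq\E\,\Gamma(t,W_t)\preceq I\quad(0\le t<1).
\end{equation}
Moreover, $N$ has the law of $\frac12(G'-G)$ for some coupling of two standard Gaussian vectors.
\end{lemma}

\begin{proof}
The Jacobian $\nabla\Phi$ is symmetric and lies between $0$ and $I$ almost everywhere. Put $\Gamma(t,x)=\E\nabla\Phi(x+\sqrt{1-t}\,G)$ and $\Gamma_t=\Gamma(t,W_t)$. It\^o's formula for the heat extension of $\Phi$ gives the first identity. The matrix $\E\Gamma_t=\E\nabla\Phi(G)$ does not depend on $t$. Since $\Cov(N)=\int_0^1\E\Gamma_t^2\dd t$ and $\Gamma_t^2\preceq\Gamma_t$, the inequalities follow.

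Let $W'$ be an independent Brownian motion. By L\'evy's characterization, both vectors
\[
\int_0^1(I-\Gamma_t^2)^{1/2}\dd W'_t\pm\int_0^1\Gamma_t\dd W_t
\]
are standard Gaussian. Their difference is $2\Phi(W_1)$.
\end{proof}

The second lemma is proved in \cite[Sections 3 and 4]{HST}. We obtain coercivity modulo affine functions from strict convex order, by a finite-dimensional form of the argument in \cite[Section 4.2]{KRW}.

\begin{lemma}[Log-concave conditional laws]\label{lem:kernels}
Let $N$ be centered and $I$-strongly log-concave, with law $\rho$. Suppose that $X$ takes finitely many values $x_i$, with probabilities $p_i>0$, and that $X\cx(1-\varepsilon)N$ for some $\varepsilon\in(0,1)$. Then $\rho=\sum_ip_i\rho_i$, where each $\rho_i$ is an $I$-strongly log-concave probability measure with barycenter $x_i$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the support of $\rho$. It is convex and contains $0$ in its interior. Each $x_i$ belongs to $(1-\varepsilon)\Omega$ and is therefore an interior point. For a family $\ell=(\ell_i)$ of affine functions, define
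\[
\Psi(\ell)=\E\log\sum_ip_ie^{\ell_i(N)}-\sum_ip_i\ell_i(x_i).
\]
Adding the same affine function to every $\ell_i$ does not change $\Psi$. We may thus restrict $\Psi$ to the subspace $\mathcal V=\{\ell:\sum_ip_i\ell_i=0\}$. With $u=\max_i\ell_i$, we have $\Psi\ge\log\min_ip_i+\Psi_\infty$, where
\[
\Psi_\infty(\ell)=\bigl[\E u(N)-\E u(X)\bigr]+\sum_ip_i(u-\ell_i)(x_i).
\]

Choose $j$ with $\ell_j(0)=u(0)$. Since $\E u(X)\le(1-\varepsilon)\E u(N)+\varepsilon u(0)$, the bracket is at least $\varepsilon\E(u-\ell_j)(N)\ge0$. Suppose that $\Psi_\infty(\ell)=0$. Then $u=\ell_j$ on $\Omega$. Each affine function $\ell_j-\ell_i$ is nonnegative on $\Omega$ and vanishes at the interior point $x_i$, so it is zero. Hence the continuous, positively homogeneous function $\Psi_\infty$ is positive on $\mathcal V\setminus\{0\}$, and $\Psi$ attains its minimum.

At a minimizer put $f_i=e^{\ell_i}/\sum_jp_je^{\ell_j}$. These functions are log-concave and satisfy $\sum_ip_if_i=1$. The first-order conditions are $\E f_i(N)=1$ and $\E[Nf_i(N)]=x_i$. Take $\rho_i=f_i\rho$.
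\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:telescoping}]
After applying $Q^{1/2}$, we may assume that $Q=I$.

\emph{Finitely many values.} Suppose first that $X/k$ satisfies the hypotheses of Lemma~\ref{lem:kernels}. By Lemma~\ref{lem:brownian}, for each $i$ there is a pair $(G,G')$ such that $x_i+\frac12(G'-G)$ has law $\rho_i$. The conditional law of $G'$ given $G$ is a Markov kernel $M_i$ that preserves the standard Gaussian measure.

Conditionally on $X=kx_i$, let $G_0,\dots,G_k$ be the Markov chain with kernel $M_i$ and standard Gaussian initial law. Set
\[
N_l=X/k+\tfrac12(G_l-G_{l-1}),\qquad 1\le l\le k.
\]
Given $X=kx_i$, each $N_l$ has law $\rho_i$ and each $G_l$ is standard Gaussian. Thus $N_l$ is a copy of $N$, and $G_l$ is standard Gaussian unconditionally. Summing over $l$ gives
\[
X=N_1+\dots+N_k+\tfrac12(G_0-G_k).
\]
This is the assertion with $G=G_0$ and $G'=-G_k$.

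\emph{General case.} Let $(\mathcal G_l)$ be finite $\sigma$-fields increasing to $\sigma(X)$. The first step applies to $(1-1/l)\E[X\mid\mathcal G_l]$ for $l\ge2$, and these vectors converge to $X$ in $L^1$. The corresponding laws of $(N_1,\dots,N_k,G,G')$ have fixed marginals, so they have a weak limit point. Under this limit, $\sum_lN_l+\frac12(G+G')$ has the law of $X$. We attach this coupling to $X$.
\end{proof}

\section{A Gaussian approximation estimate}\label{sec:gaussian}

In this section we consider a strongly log-concave vector whose covariance is almost as large as \eqref{eq:brownian} permits. We show that suitably coupled copies approximate a Gaussian vector with an error that is exponentially small in their number. The sum of $m$ independent copies has a diffusion matrix that is rarely degenerate. Correlating the noises of two such sums removes the remaining fluctuations of this matrix.

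\begin{proposition}[Coupled sums]\label{prop:gaussian}
Let $N$ be centered and $I$-strongly log-concave, with $\Cov(N)\succeq(1-\varepsilon)I$ and $0<\varepsilon\le2^{-7}$. For every integer $m\ge1$, there are copies $N_1,\dots,N_{2m}$ of $N$ and a standard Gaussian vector $G$ such that
\[
\Bigl\|\frac1{\sqrt{2m}}\sum_{i=1}^{2m}N_i-G\Bigr\|_2\le5n\,\varepsilon^{m/8}.
\]
\end{proposition}

\begin{proof}
\emph{Nondegeneracy.} Let $\mathbf W=(W^1,\dots,W^m)$ be a standard Brownian motion in $\R^{mn}$. With $\Phi,\Gamma$ from Lemma~\ref{lem:brownian}, define the $n\times mn$ matrix
\[
H(t,w)=m^{-1/2}\bigl(\Gamma(t,w^1),\dots,\Gamma(t,w^m)\bigr).
\]
Then $HH^\top\preceq I$ and
\[
S:=m^{-1/2}\sum_{i=1}^m\Phi(W^i_1)=\int_0^1H(t,\mathbf W_t)\dd\mathbf W_t.
\]
For fixed $t$, the matrices $D_i=I-\Gamma(t,W^i_t)^2$ are independent and lie between $0$ and $I$. Since $I-\Gamma^2\preceq2(I-\Gamma)$, \eqref{eq:brownian} gives $\E D_i\preceq2\varepsilon I$. Apply (E2) with $a=2\varepsilon m$ and $u=m/2$. The probability that $HH^\top\succeq\frac12I$ fails at $(t,\mathbf W_t)$ is at most
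\begin{equation}\label{eq:chernoff}
n(4e\varepsilon)^{m/2}\le n\varepsilon^{m/4},
\end{equation}
where we used $(4e)^2<2^7$.

Let $\widetilde H=H$ where $HH^\top\succeq\frac12I$, and let $\widetilde H=(I,0,\dots,0)$ elsewhere. For an integer $J$, put $t_l=l/J$, $\xi_l=\mathbf W_{t_{l+1}}-\mathbf W_{t_l}$ and
\[
\widetilde S=\sum_{l=0}^{J-1}\widetilde H(t_l,\mathbf W_{t_l})\xi_l.
\]
With $H$ in place of $\widetilde H$, these sums converge to $S$ in $L^2$ as $J\to\infty$. The Hilbert--Schmidt norm of $H-\widetilde H$ is at most $2\sqrt n$. By \eqref{eq:chernoff} and orthogonality of martingale increments, we can fix $J$ so that
\begin{equation}\label{eq:discrete}
\|S-\widetilde S\|_2\le3n\varepsilon^{m/8}.
\end{equation}
Both $S$ and $\widetilde S$ are functions of $(\xi_l)_{l<J}$.

\emph{Coupling two sums.} We construct sequences $(\xi_l)$ and $(\xi_l')$ recursively. Given their first $l$ terms, let $U,U'$ be the values of $\widetilde H(t_l,\cdot)$ at the two partial sums. Put
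\[
\Sigma=UU^\top,\quad \Sigma'=U'U'^\top,\quad
\Lambda=I-\tfrac12(\Sigma+\Sigma'),\quad
\Xi=U^\top\Sigma^{-1}\Lambda\,\Sigma'^{-1}U'.
\]
The matrices $\Sigma,\Sigma'$ lie between $\frac12I$ and $I$. In operator norm, therefore, $\|\Lambda\|\le\frac12$, while $U^\top\Sigma^{-1}$ and $\Sigma'^{-1}U'$ have norm at most $\sqrt2$. Hence $\|\Xi\|\le1$.

Let $\xi_l,\zeta_l$ be centered Gaussian vectors in $\R^{mn}$ with covariance $I/J$, independent of each other and of the past. Set
\[
\xi'_l=\Xi^\top\xi_l+(I-\Xi^\top\Xi)^{1/2}\zeta_l.
\]
Given the past, $\xi_l'$ is centered Gaussian with covariance $I/J$. Each of the two sequences therefore has the law of the Brownian increments. Since $U\Xi U'^\top=\Lambda$, the vector $U\xi_l+U'\xi'_l$ is, given the past, centered Gaussian with covariance
\[
(\Sigma+\Sigma'+2\Lambda)/J=2I/J.
\]
Let $S,\widetilde S$ and $S',\widetilde S'$ be computed from the two sequences. It follows that $G=(\widetilde S+\widetilde S')/\sqrt2$ is standard Gaussian. The vector $(S+S')/\sqrt2$ is $(2m)^{-1/2}$ times a sum of $2m$ copies of $N$. By \eqref{eq:discrete}, its distance from $G$ is at most $3\sqrt2\,n\varepsilon^{m/8}$.
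\end{proof}

We need two consequences. The first passes a remainder to the next scale, and the second absorbs the last remainder.

\begin{corollary}[Transfer and absorption]\label{cor:transfer}
Let $N$ be centered and $Q$-strongly log-concave. Assume that $Q\succeq I$ and $\Cov(N)\succeq(1-\varepsilon)Q^{-1}$, where $0<\varepsilon\le2^{-7}$. Let $m\ge1$ be an integer and put $\eta=5n\varepsilon^{m/8}$.
\begin{enumerate}
\item If $R\cx\lambda Q^{-1/2}G$ with $\lambda>0$, there is $X\cx\lambda\sqrt{2m}\,N$ such that $\|R-X\|_2\le\lambda\eta$.
\item If $R=\frac12Q^{-1/2}(G+G')$, there are copies $N_1,\dots,N_{8m}$ of $N$ such that $\|R-\sum_iN_i\|_2\le4\sqrt{2m}\,\eta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:gaussian} to $Q^{1/2}N$ and use $\|Q^{-1/2}\|\le1$. To every standard Gaussian vector $G$ we can then attach copies $N_i$ of $N$ with
\begin{equation}\label{eq:attach}
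V=(2m)^{-1/2}\sum_{i=1}^{2m}N_i,\qquad \|V-Q^{-1/2}G\|_2\le\eta.
\end{equation}
By convexity, $V\cx\sqrt{2m}\,N$. For the first assertion, choose $G$ with $\E[\lambda Q^{-1/2}G\mid R]=R$ and set $X=\lambda\E[V\mid R]$. Conditional Jensen's inequality gives both claims about $X$.

For the second assertion, let $a=1/(4\sqrt{2m})$ and $G_\pm=aG\pm\sqrt{1-a^2}\,G''$, with $G''$ independent of $G$. These vectors are standard Gaussian, and $\frac12G=\sqrt{2m}(G_++G_-)$. Decompose $G'$ in the same way and apply \eqref{eq:attach} to the four resulting vectors.
\end{proof}

\section{Almost Gaussian localizations}\label{sec:localization}

In this section we construct the measures to which Corollary~\ref{cor:transfer} will be applied. We first bound the entropy gained by adding a small Gaussian vector to a uniform point of a convex body. This bound controls the number of observations needed to make a localization almost Gaussian.

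\subsection{Position of the body}

For a convex body $P$ we have $\int_{2P}\vol(P\cap(z-P))\dd z=\vol(P)^2$. After a translation, the symmetric body $B=P\cap(-P)$ therefore satisfies $\vol(B)\ge2^{-n}\vol(P)$. After a further linear map, its ellipsoid in (E3) is $\mathcal E=\sqrt nB_2^n$. We then say that $P$ is in \emph{regular position}.

\begin{lemma}[Estimates in regular position]\label{lem:position}
Let $P$ be in regular position and let $Y$ be uniform on $P$. Then
\[
\vol(P)\le e^{C_1n},\qquad (2C_0\sqrt n)^{-1}B_2^n\subset B.
\]
If $G$ is independent of $Y$ and $n^{-2}\le\sigma\le1$, then
\begin{equation}\label{eq:entropy}
h(Y+\sigma G)-h(Y)\le C_1n\sqrt\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\vol(P)\le2^ne^{C_0n}\vol(\mathcal E)$ and $\vol(\mathcal E)\le(2\pi e)^{n/2}$. For $t=2C_0n$, (E3) gives $\mathsf N(\mathcal E,tB)<2$. Thus one translate of $tB$ contains $\mathcal E$. By symmetry and convexity $\mathcal E\subset tB$, which is the second bound.

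We next show that
\begin{equation}\label{eq:parallel}
\vol(P+s\mathcal E)\le e^{(C_0+1)n\sqrt s}\vol(P)\qquad(s>0).
\end{equation}
If $s\le1$, cover $s\mathcal E$ by at most $e^{C_0n\sqrt s}$ translates of $\sqrt sB$, and use $P+\sqrt sB\subset(1+\sqrt s)P$. If $s>1$, cover it by at most $e^{C_0n}$ translates of $sB$, and use $\log(1+s)\le\sqrt s$.

Let $\nu=\lceil|G|/\sqrt n\,\rceil$. This positive integer has mean at most $2$. Comparison with the weights $2^{-i}$ bounds its Shannon entropy by $2\log2$. Given $\nu$, the vector $Y+\sigma G$ lies in $P+\sigma\nu\mathcal E$. Hence \eqref{eq:parallel} gives
\[
h(Y+\sigma G)\le2\log2+\E\log\vol(P+\sigma\nu\mathcal E)
\le h(Y)+2\log2+\sqrt2(C_0+1)n\sqrt\sigma.
\]
Since $n\sqrt\sigma\ge1$, this proves \eqref{eq:entropy}.
\end{proof}

\subsection{Entropy decrement and the chain of scales}

\begin{definition}[Localizations]
A \emph{localization} of $P$ with positive definite \emph{precision} $Q$ is a probability measure $\rho$ with density proportional to
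\[
\mathbf 1_P(y)\exp\bigl(-\tfrac12\langle Qy,y\rangle+\langle\theta,y\rangle\bigr)
\]
for some $\theta\in\R^n$. Its \emph{entropy deficit} is $\mathcal D(\rho)=\frac12\log\det(2\pi eQ^{-1})-h(\rho)$.
\end{definition}

A localization is $Q$-strongly log-concave, so $\Cov(\rho)\preceq Q^{-1}$ by Lemma~\ref{lem:brownian}. Gaussian laws maximize entropy at a given covariance. Consequently $\mathcal D(\rho)\ge0$.

\begin{proposition}[Localization at one scale]\label{prop:repair}
Let $P$ be in regular position, and let the Borel set $A\subset P$ satisfy $\vol(P\setminus A)\le\delta\vol(P)$, where $\delta>0$. Let $n^{-2}\le\sigma\le1$, $0<\varepsilon<1$ and $Q\succeq\sigma^{-2}I$. Put $\Delta=C_1n\sqrt\sigma$. Then there is a localization $\rho$ with precision $Q'\succeq Q$ such that
\begin{gather*}
\Cov(\rho)\succeq(1-\varepsilon)Q'^{-1},\qquad
\rho(A^c)\le2\delta,\qquad \mathcal D(\rho)\le2\Delta,\\
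\log\det Q'\le\log\det Q+8\Delta/\varepsilon.
\end{gather*}
\end{proposition}

\begin{proof}
We use the nonnegative functional $\Theta(\rho)=\mathcal D(\rho)/\Delta+\rho(A^c)/\delta$.

\emph{Initial observation.} Let $Y$ be uniform on $P$ and let $Z=Y+Q^{-1/2}G$, with $G$ independent of $Y$. The conditional law $\rho_Z$ of $Y$ given $Z$ is a localization with precision $Q$. The chain rule gives $h(Y)+h(Q^{-1/2}G)=h(Z)+\E h(\rho_Z)$. Since $Q^{-1}\preceq\sigma^2I$, we obtain from \eqref{eq:entropy}
\[
\E\mathcal D(\rho_Z)=h(Z)-h(Y)\le h(Y+\sigma G)-h(Y)\le\Delta.
\]
Also $\E\rho_Z(A^c)\le\delta$. Some localization with precision $Q$ therefore has $\Theta\le2$.

\emph{Decrement.} Suppose that the current localization $\rho$, with precision $Q'$, violates the required covariance bound. Then there is $v$ with
\[
\langle Q'^{-1}v,v\rangle=1,\qquad \langle\Cov(\rho)v,v\rangle<1-\varepsilon.
\]
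Let $Y$ now have law $\rho$, and observe $\zeta=\langle v,Y\rangle+g$, where $g$ is an independent standard real Gaussian variable. The conditional law $\rho_\zeta$ is a localization with precision $Q'+vv^\top$, and $\det(Q'+vv^\top)=2\det Q'$. Moreover,
\[
h(\rho)-\E h(\rho_\zeta)=h(\zeta)-h(g)\le\tfrac12\log(2-\varepsilon).
\]
It follows that
\[
\E\mathcal D(\rho_\zeta)\le\mathcal D(\rho)+\tfrac12\log(1-\varepsilon/2)\le\mathcal D(\rho)-\varepsilon/4.
\]
Since $\E\rho_\zeta(A^c)=\rho(A^c)$, some value of $\zeta$ decreases $\Theta$ by at least $\varepsilon/(4\Delta)$. We replace $\rho$ by the corresponding localization.

This procedure stops after at most $8\Delta/\varepsilon$ steps. Each step increases the logarithm of the determinant by $\log2$. The final localization satisfies the covariance bound and has $\Theta\le2$.
\end{proof}

We apply this proposition from the finest scale to the coarsest. Each precision then inherits the corrections made at the finer scales. Set
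\begin{equation}\label{eq:scales}
T=\bigl\lfloor(\log_4n)^{1/3}\bigr\rfloor,\qquad \varepsilon_j=2^{-j-7}\quad(0\le j\le T).
\end{equation}

\begin{corollary}[Chain of localizations]\label{cor:chain}
Let $P,A,\delta$ be as in Proposition~\ref{prop:repair}. There are localizations $\rho_0,\dots,\rho_T$, with precisions $Q_j\succeq I$, such that
\begin{enumerate}
\item $\Cov(\rho_j)\succeq(1-\varepsilon_j)Q_j^{-1}$ and $\rho_j(A^c)\le2\delta$ for $0\le j\le T$;
\item $Q_{j-1}^{-1}\preceq256\,Q_j^{-1}$ for $1\le j\le T$;
\item the density of $\rho_0$ is at most $e^{C_2n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $Q_{T+1}=256^{T+1}I$. For $j=T,\dots,0$, apply Proposition~\ref{prop:repair} with
\[
Q=Q_{j+1}/256,\qquad \sigma=16^{-j},\qquad \varepsilon=\varepsilon_j,
\]
and call its output $\rho_j,Q_j$. The hypotheses hold: $4^T\le n$ gives $\sigma\ge n^{-2}$, and $Q_{j+1}\succeq256^{j+1}I$ by induction. This proves the first two assertions.

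At step $j$ we have $8\Delta/\varepsilon=2^{10-j}C_1n$. Summing the determinant estimates gives $\log\det Q_0\le2^{11}C_1n$. Together with $\mathcal D(\rho_0)\le2C_1n$, this yields $h(\rho_0)\ge-(2^{10}+2)C_1n$. The third assertion follows from (E4).
\end{proof}

\section{Creating convexity}\label{sec:convexity}

It remains to pass the remainder of Theorem~\ref{thm:telescoping} down the chain. This represents every vector dominated by a multiple of the centered measure $\rho_0$ as a sum of centered samples from the $\rho_j$, up to a very small error. Two further points of $A$ absorb the error (Lemma~\ref{lem:steinhaus}). A separation argument then produces the convex body (Lemma~\ref{lem:extraction}).

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
The statement is affinely invariant, so we assume that $P$ is in regular position.

\emph{Choice of the parameters.} Let $L=\log_2(2n)$ and $r=(100C_0n^{5/2})^{-1}$. Fix a universal $\kappa\ge5$ with $2^\kappa\ge52000\,C_0\sqrt\kappa$. With $T$ as in \eqref{eq:scales}, define
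\begin{gather*}
m_j=\Bigl\lceil\frac{8\kappa L}{j+7}\Bigr\rceil\quad(0\le j\le T),\qquad
k_j=\bigl\lceil16\sqrt{2m_j}\,\bigr\rceil\quad(1\le j\le T),\\
k_0=2+8m_T+\sum_{j=1}^Tk_j,\qquad q=2k_0.
\end{gather*}
We have $T^3\le L\le3(T+1)^3$ and $m_j\le CL/(j+1)$. Therefore
\[
q\le C\Bigl(\sqrt{LT}+\frac L{T+1}\Bigr)\le CL^{2/3}.
\]
The choice of $m_j$ also gives
\begin{equation}\label{eq:eta}
5n\varepsilon_j^{m_j/8}\le\eta:=5n(2n)^{-\kappa}.
\end{equation}
Apply Corollary~\ref{cor:chain} with $\delta=1/(4q)$. Let $b_j$ be the barycenter of $\rho_j$, and let $N^{(j)}$ be a random vector such that $N^{(j)}+b_j$ has law $\rho_j$.

\emph{Descent through the scales.} Let $X\cx k_0N^{(0)}$ be arbitrary and put $X_0=X$. Suppose that $X_j\cx k_jN^{(j)}$ has been constructed. Theorem~\ref{thm:telescoping} gives
\[
X_j=\sum_{i=1}^{k_j}N_i^{(j)}+R_j,\qquad R_j=\tfrac12Q_j^{-1/2}(G_j+G_j'),
\]
where the $N^{(j)}_i$ are copies of $N^{(j)}$. If $j<T$, convexity and Corollary~\ref{cor:chain}(2) give
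\[
R_j\cx Q_j^{-1/2}G\cx16\,Q_{j+1}^{-1/2}G.
\]
By Corollary~\ref{cor:transfer}(1) and \eqref{eq:eta}, there is $X_{j+1}$ such that
\[
X_{j+1}\cx16\sqrt{2m_{j+1}}\,N^{(j+1)}\cx k_{j+1}N^{(j+1)},\qquad \|R_j-X_{j+1}\|_2\le16\eta.
\]
The second comparison holds because $N^{(j+1)}$ is centered. At the last scale, Corollary~\ref{cor:transfer}(2) approximates $R_T$ by a sum of $8m_T$ copies of $N^{(T)}$.

In total we have used $\sum_{j=0}^Tk_j+8m_T=q-2$ copies. Thus
\begin{equation}\label{eq:representation}
X=Y_1+\dots+Y_{q-2}-b+E,
\end{equation}
where each $Y_i$ has one of the laws $\rho_j$, and $b=\sum_{j=0}^Tk_jb_j+8m_Tb_T$ does not depend on $X$. Since $T\le L\le n$ and $m_T\le3\kappa n$, the error satisfies
\[
\|E\|_2\le\bigl(16T+4\sqrt{2m_T}\bigr)\eta\le130\sqrt\kappa\,n^2(2n)^{-\kappa}\le r/4.
\]

\emph{The convex body.} Consider the open set
\[
U=A_{(q-2)}-b+\{x:|x|<r\}.
\]
By \eqref{eq:representation}, Corollary~\ref{cor:chain}(1) and Chebyshev's inequality,
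\[
\Prob(X\notin U)\le2\delta(q-2)+\tfrac1{16}<1.
\]
This holds for every $X\cx k_0N^{(0)}$. Lemma~\ref{lem:extraction} provides a compact convex set $K_0\subset U$ with $\Prob(k_0N^{(0)}\in K_0)\ge1/e$. By Corollary~\ref{cor:chain}(3),
\[
\vol(K_0)\ge k_0^ne^{-1-C_2n}.
\]
Since $q\ge20$, we have $\delta\le1/20$. Lemma~\ref{lem:steinhaus} gives $z$ with $z+rB_2^n\subset A+A$, so $U+b+z\subset A_{(q)}$. The convex body $K=(K_0+b+z)/q$ lies in $\frac1qA_{(q)}$ and has volume at least $2^{-n}e^{-1-C_2n}$. The bound $\vol(P)\le e^{C_1n}$ finishes the proof.
\end{proof}

We finally pass to a log-concave density by selecting one of its level sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the upper semicontinuous density of $\mu$ and let $M=\|f\|_\infty$. Choose $(Y,\lambda)$ uniformly in $\{(y,t):0<t\le f(y)\}$. Then $Y$ has law $\mu$, and $\lambda/f(Y)$ is uniform on $(0,1)$. Given $\lambda=t\in(0,M)$, the vector $Y$ is uniform on the convex body $P_t=\{f\ge t\}$. The density of $\lambda$ is $t\mapsto\vol(P_t)$ on $(0,M)$. By (E4),
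\[
\E\log(M/\lambda)=\log M+h(f)+1\le n+1.
\]
Each of the three events
\[
\vol(P_\lambda)<\frac1{4M},\qquad \log\frac M\lambda>4(n+1),\qquad \Prob(Y\notin A\mid\lambda)>\frac1{4q}
\]
has probability at most $1/4$. For the first event this follows from the density of $\lambda$, and for the others from Markov's inequality.

Fix a value $t$ outside all three events. Theorem~\ref{thm:bodies}, applied to $A\cap P_t$, gives a convex body $K\subset\frac1q(A\cap P_t)_{(q)}\subset P_t$. It satisfies
\[
\mu(K)\ge t\vol(K)\ge C^{-n}\,t\vol(P_t)\ge\tfrac14C^{-n}e^{-4(n+1)}.
\]
Increasing $C$ proves the theorem.
\end{proof}

\appendix

\section{Auxiliary proofs}

The first lemma is a quantitative form of Steinhaus's theorem.

\begin{lemma}[A ball in the sumset]\label{lem:steinhaus}
Let $P$ be in regular position, and let the Borel set $A\subset P$ satisfy $\vol(P\setminus A)\le\vol(P)/20$. Then $A+A$ contains a closed ball of radius $(100C_0n^{5/2})^{-1}$.
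\end{lemma}

\begin{proof}
Let $\tau=1/(10n)$, and let $Y,Y'$ be independent and uniform on $P$. Both lie in $(1-\tau)P$ with probability $(1-\tau)^{2n}\ge4/5$. By Markov's inequality, $\Prob(Y\notin A\mid Y+Y')\le1/4$ with probability at least $4/5$. Given $Y+Y'=z$, the vector $Y-z/2$ is uniform on the symmetric convex body
\[
M=(P-z/2)\cap(z/2-P).
\]
We can therefore fix $z$ such that $z/2\in(1-\tau)P$ and $\vol(M\setminus A')\le\frac14\vol(M)$, where $A'=A-z/2$. The first property gives $\tau B\subset M$.

Let $w\in2\tau M$. The set $w/2+(1-\tau)M$ is contained in $M$, is invariant under $x\mapsto w-x$, and has volume at least $\frac9{10}\vol(M)$. It thus contains a point $x$ such that both $x$ and $w-x$ belong to $A'$. Hence $z+w\in A+A$. We have shown that $z+2\tau^2B\subset A+A$, and Lemma~\ref{lem:position} gives the stated radius.
\end{proof}

The separation argument in the next lemma is due to Talagrand; see \cite[Section 5]{HST}. For the log-concave constant $1/e$, see also \cite[Theorem 14.6]{Ercan}.

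\begin{lemma}[Extraction of a convex set]\label{lem:extraction}
Let $Z$ have a log-concave density with compact support $\Omega$. Let $U\subset\R^n$ be open, and suppose that $\Prob(X\in U)>0$ for every $X\cx Z$. Then $U$ contains a compact convex set $K$ with $\Prob(Z\in K)\ge1/e$.
\end{lemma}

\begin{proof}
We may assume that the compact set $F=\Omega\setminus U$ is nonempty. For every probability measure $\nu$ on $F$, the hypothesis gives a convex $\varphi:\R^n\to\R$ with $\int\varphi\dd\nu>\E\varphi(Z)$. By weak compactness, finitely many functions $\varphi_1,\dots,\varphi_l$ suffice for all $\nu$. The vectors
\[
\Bigl(\int\varphi_i\dd\nu-\E\varphi_i(Z)\Bigr)_{i\le l}
\]
form a compact convex set disjoint from $(-\infty,0]^l$. Strict separation gives a nonnegative combination $\varphi$ of the $\varphi_i$ such that $\varphi>\E\varphi(Z)$ on $F$. Hence the compact convex set $K=\{x\in\Omega:\varphi(x)\le\E\varphi(Z)\}$ lies in $U$.

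The function $g(t)=\Prob(\varphi(Z)\le t)$ is log-concave by Pr\'ekopa's theorem \cite{Prekopa}. We have $\Prob(g(\varphi(Z))\le u)\le u$ for $0\le u\le1$. Jensen's inequality now gives
\[
\log\Prob(Z\in K)=\log g(\E\varphi(Z))\ge\E\log g(\varphi(Z))\ge\int_0^1\log u\dd u=-1.\qedhere
\]
\end{proof}

\end{document}
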